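# Non-perturbative bounds and linear cusp for the functional renormalization group correlator at the depinning transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an elastic line dragged quasi-statically through Poissonian point defects by a spring of stiffness $m^2$. We prove that the renormalized force correlator satisfies $\Delta(0)-\Delta(w)\asymp m^3\,\mathbb E[\,|X|\min(|X|,|w|)\,]$, where $X$ is the fluctuating displacement of one point of the line. The constants are absolute, so the estimate holds for all $w$ and remains valid at the critical point $m\to0$. In units of the width of the line, every scaling limit therefore has a linear cusp. The third cumulant grows at least linearly at the origin, and the avalanche scale is of the order of the width times $1/m$. The upper bound also holds for arbitrary bounded random-bond and random-field disorder.

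---

The critical theory of a pinned elastic manifold differs from that of a pure system in that its coupling is an entire function, the renormalized force correlator $\Delta(w)$. This function governs the depinning of magnetic walls, contact lines and cracks [1]. The functional renormalization group (FRG) predicts that it flows to a fixed point with a linear cusp at $w=0$. The cusp generates the threshold force and is responsible for the failure of dimensional reduction. The fixed point has been computed in an expansion in $4-d$, where $d$ is the dimension of the manifold, to one [2], two [3] and three loops [4]. An exact solution is available for a single particle [5].

Using the protocol of Ref. [6], Rosso, Le Doussal and Wiese [7] measured $\Delta(w)$ numerically for a line. They found a linear cusp for random-bond (RB) and random-field (RF) disorder, and a corresponding singularity in the third cumulant. The cusp has since been seen in experiments [8], and its slope has been related to the second moment of the avalanche size [5,9]. At fixed $m$, jumps of any size produce a cusp. The difficulty is to show that it survives rescaling as $m\to0$, which requires jumps as large as the width of the line. We know of no such proof for a line in non-periodic, short-range disorder. For the related activated random walk, heavy avalanche tails were proved recently, and a relation between fluctuation and avalanche exponents was conjectured [10]. Here we determine $\Delta(0)-\Delta(w)$ for the line up to absolute constants, without a loop expansion or a scaling hypothesis.

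The line is discrete, $x\in\mathbb Z$, with real displacements and equation of motion

$$\partial_tu(x)=m^2\,(w-u(x))+\nabla^2u(x)-\theta_x(u(x)),\qquad 0<m\le1. \tag{1}$$

The pinning forces $\theta_x(\cdot)$, called columns below, are independent and identically distributed. Each is stationary in $u$, upper semicontinuous, and bounded by a constant $\Theta$ in absolute value. This covers bounded RB and RF disorder.

Our lower bound concerns *point defects*. In that case $\theta_x$ vanishes except at the points of a Poisson process of finite positive density, where it takes independent values from an arbitrary law on $(0,\Theta]$. A defect holds a site until the force on it exceeds this threshold. Such defects model narrow wells (RB) and narrow steps (RF) of the potential alike, and similar models are used in simulations [11].

It is useful to replace $m^2w$ by a general bounded load $b(x)$. Call a bounded profile $v$ a *barrier* if

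$$b(x)+(\nabla^2-m^2)v(x)\le\theta_x(v(x))\quad\text{for all }x. \tag{2}$$

The kernel of $G=(m^2-\nabla^2)^{-1}$ is given by $m^2G(x)=\frac{1-\lambda}{1+\lambda}\lambda^{|x|}$, where $\lambda+\lambda^{-1}=2+m^2$ and $e^{-m}\le\lambda\le e^{-m/2}$. Every barrier lies above $Gb-\Theta/m^2$, and $Gb+\Theta/m^2$ is a barrier. An infimum of barriers is again a barrier, since $\theta_x$ is upper semicontinuous and lowering the neighbors of $x$ lowers the left side of (2).

There is thus a least barrier $u^b$. By the no-passing rule [12], this is where a line arriving from far behind stops, and we take it as the definition of the steady state. We write $u_w$ when $b=m^2w$. Three properties will be used throughout.

(A) *Monotonicity.* $u^b$ is nondecreasing in $b$. For point defects it is nonincreasing in the set of defects.

(B) *Cutting.* Let $R^p$ be the least barrier on $x>n$ with boundary value $v(n)=p$. It is nondecreasing in $p$ and involves only the columns and loads at $x>n$. On that half-line, $u=R^{u(n)}$. Otherwise, substituting $R^{u(n)}$ for $u$ would give a lower barrier.

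(C) *Statistical tilt symmetry.* Translating each column $x$ by $Gb'(x)$ shows that the family $(u^{b+b'}-Gb')_b$ has the law of $(u^b)_b$. This holds jointly for media that share some columns. Similarly, $R^{p+q}(x)$ has the law of $R^p(x)+q\lambda^{x-n}$.

Let $X^b(x)=u^b(x)-Gb(x)-\bar u$, where $\bar u$ is a median of $u_0(0)$. Its law does not depend on $x$ or $b$, and $X$ denotes a variable with this law. Set $P(s)=\Pr(|X|>s)$, and define the width by $\sigma=\mathbb E|X|$. In the thermodynamic limit, the center-of-mass correlator of Refs. [6,7] is

$$\Delta(w)=m^4\sum_x\mathrm{Cov}\big(u_0(0),u_w(x)\big). \tag{3}$$

Each term is even in $w$, by reflection symmetry.

**Theorem.** *There are absolute constants $c,C>0$ such that, for point defects of any density and threshold law, all $0<m\le1$ and all $w\ge0$,*

$$c\,m^3\,\Psi(w)\le\Delta(0)-\Delta(w)\le C\,m^3\,\Psi(w),\qquad \Psi(w)=\int_0^\infty\min(s,w)P(s)\,\mathrm ds. \tag{4}$$

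*The upper bound holds for every disorder allowed in (1).*

We first prove the upper bound, by showing that correlations decay beyond the distance $1/m$. We then show that the disorder is felt up to that distance. Finally, a renewal property of point defects converts this influence into the lower bound. The constants $c,C$ may change from line to line. No constant will depend on $m$, $w$ or the disorder law.

Fix $w>0$. Put $\ell=\lceil1/m\rceil$, so that $1\le m\ell\le2$, and $\alpha(x)=u_w(x)-u_0(x)-w$. The quantity to estimate is

$$V(w):=\frac{\Delta(0)-\Delta(w)}{m^3}=\frac m2\sum_x\mathbb E[\alpha(0)\alpha(x)]=\frac m2\lim_{L\to\infty}\frac1L\mathrm{Var}\sum_{x=1}^L\alpha(x). \tag{5}$$

By the triangle inequality $\sqrt V$ is subadditive, so $V(nw)\le n^2V(w)$ for integer $n$.

For $f\ge0$ write $\|f\|=\int_0^\infty\min(s,w)f(s)\,\mathrm ds$. Let $H(a)=\int_0^{|a|}\min(s,w)\,\mathrm ds$ and $\hat H(a)=\mathrm{sgn}(a)H(a)$. The function $H$ is convex, so $\Psi=\|P\|=\mathbb EH(X)\ge H(\sigma)$. For $K\ge1$,

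$$\|f(K\,\cdot)\|\le\frac{\|f\|}K,\qquad\|f(\cdot/K)\|\le K^2\|f\|,\qquad H(a-b)\le2|\hat H(a)-\hat H(b)|. \tag{6}$$

We begin with an estimate for sawtooth signals. Let $X_t$ be a bounded stationary process such that $X_t+t$ is nondecreasing. By (A) and (C), any average of the $X^b(x)$ is such a process when a nonnegative load is increased and $t$ is the mean displacement. If $\phi$ is continuous, nondecreasing and piecewise smooth, with left derivative $\phi'$, then

$$\mathbb E|\phi(X_t)-\phi(X_0)|\le2t\,\mathbb E\phi'(X_0). \tag{7}$$

Indeed, the increment has zero mean, so the left side is twice the mean of its negative part. Dividing $[0,t]$ into $n$ steps bounds that mean by $n\,\mathbb E[\phi(X_0)-\phi(X_0-t/n)]$, and we let $n\to\infty$. The choices $\phi(a)=a|a|$ and $\phi(a)=\mathrm{sgn}(a)(|a|-s)_+$ give

$$\mathbb E(X_t-X_0)^2\le8t\,\mathbb E|X_0|,\qquad\Pr(|X_t-X_0|>3s)\le\frac{2t}s\Pr(|X_0|\ge s). \tag{8}$$

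Next we bound the correlation length from above. For $n\ge1$, there is a variable $\tilde X$ depending only on the columns $x>0$ such that

$$\mathbb E|\hat H(X(n))-\hat H(\tilde X)|\le14\,\lambda^{n/2}\,\Psi. \tag{9}$$

By (C) we may assume zero load. Put $\kappa=\lambda^{n/2}$. If $\kappa>1/10$, take $\tilde X=0$. Otherwise cut at the origin, let $r(a)=R^{\bar u+a}(n)-\bar u$, and take $\tilde X=r(0)$. Then $X(n)=r(X(0))$, and $r(a)$ has the law of $\tilde X+\kappa^2a$.

If a level $a$ separates $X(n)$ from $\tilde X$, then either $|X(0)|>|a|/\kappa$, or $r(-|a|/\kappa)\le a<r(|a|/\kappa)$. Since $r$ is monotone, the probability of the second event is a difference of two distribution functions, and is at most $\Pr(|\tilde X-a|\le\kappa|a|)$. Integrate over $a$ with weight $\min(|a|,w)$. The left side $\eta$ of (9) then obeys

$$\eta\le2\kappa\Psi+5\kappa\,\mathbb EH(\tilde X)\le7\kappa\Psi+\eta/2,$$

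which proves (9). For large $w$, Eq. (9) gives a mean-square approximation, so the series (3) converges.

The upper bound in (4) follows from (5) and

$$|\mathbb E[\alpha(0)\alpha(x)]|\le C\,e^{-cm|x|}\,\Psi. \tag{10}$$

To prove (10), measure displacements in units of $w$, so that $w=1$. Let $X_t$ and $X'_t$ be the centered displacements of the sites $0$ and $x$ when the spring is at $t$. Split the columns at $x/2$. By (9), these two variables have independent approximants with errors at most $\varepsilon\Psi$, where $\varepsilon=\min(1,14\lambda^{|x|/4})$.

Decompose $a=\sum_{j\ge0}\phi_j(a)$. Here $\phi_0$ truncates $a$ to $[-1,1]$. For $j\ge1$, $\phi_j$ is odd and continuous, with slope one for $2^{j-1}<|a|<2^j$ and slope zero elsewhere. Thus $|\phi_j|\le2^j$. For $j\ge1$, let $p_j=\mathbb E\phi_j'(X)$, and let $\eta_j$ be the sum of the $L^1$ errors of $\phi_j(X_t)$ and $\phi_j(X'_t)$ under the approximation. Then $\sum2^jp_j\le4\Psi$ and $\sum\eta_j\le2\varepsilon\Psi$. With $g_{jk}(t)=\mathrm{Cov}(\phi_j(X_0),\phi_k(X'_t))$,

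$$\mathbb E[\alpha(0)\alpha(x)]=2\sum_{j,k}\,[g_{jk}(0)-g_{jk}(1)].$$

Fix an integer $M\ge0$ and distinguish three kinds of terms.

(i) Suppose $k-j>M$. By (7), $|g_{jk}(0)-g_{jk}(1)|\le2^{j+1}p_k$. The case $j-k>M$ is symmetric. These terms sum to at most $C2^{-M}\Psi$.

(ii) Suppose one index is zero and the other is at most $M$. We have $(\phi_k(a)-\phi_k(b))^2\le2^{k+2}|\hat H(a)-\hat H(b)|$ for all $k\ge0$. Independence of the approximants and the Cauchy–Schwarz inequality then give $|g_{jk}|\le C2^{M/2}\sqrt\varepsilon\,\Psi$.

(iii) Suppose $j,k\ge1$ and $|j-k|\le M$. Independence gives $|g_{jk}(t)|\le B:=2^{\max(j,k)+1}(\eta_j+\eta_k)$ for all $t$. Consider the increments $\xi=\phi_j(X_h)-\phi_j(X_0)$ and $\xi'=\phi_k(X'_{t+h})-\phi_k(X'_t)$. Both are at least $-h$, so by (7)

$$g_{jk}(t+h)+g_{jk}(t-h)-2g_{jk}(t)=-\mathbb E[\xi\xi']\le h\,\mathbb E[\xi_++\xi'_+]\le Ah^2,$$

where $A=p_j+p_k$. Hence $g_{jk}-At^2/2$ is concave. Wherever the derivative exists, this gives $|g_{jk}'|\le2B/h+Ah/2$ for every $h>0$, that is, $|g_{jk}'|\le2\sqrt{AB}$. Now $AB\le2^{M+1}(2^jp_j+2^kp_k)(\eta_j+\eta_k)$. By Cauchy–Schwarz these terms sum to at most $C(M+1)2^{M/2}\sqrt\varepsilon\,\Psi$.

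Choosing $2^M$ of order $\varepsilon^{-1/4}$ bounds the total by $C\varepsilon^{1/4}\Psi$. This proves (10).

For the lower bound we need to know that a block of length $\ell$ feels the disorder to its left. Let $U$ and $Z$ be the averages of $u(x)$ and $X(x)$ over $0\le x<\ell$. By convexity, $\mathbb EH(Z)\le\Psi$. Let $T_y(s)$ be the probability that $U$ changes by more than $s$ in absolute value when the columns $y\le x\le0$ are redrawn independently. We claim that for each $\varepsilon>0$ there is an integer $K$ such that, for all $y\le-K\ell$,

$$P(s)\le K\,T_y(s/K)+\varrho(s),\qquad\varrho\ge0,\qquad\|\varrho\|\le\varepsilon\Psi. \tag{11}$$

First redraw all columns $x\le0$. Call $e(k)$ the resulting change of $u(k)$, and write $T=T_{-\infty}$. By (B), the $e(k)$ with $k\ge0$ have a common sign. By (6) and (9),

$$\mathbb EH(e(k))\le56\,\lambda^{k/2}\,\Psi\qquad(k\ge1). \tag{12}$$

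Redrawing first $x\le0$ and then $x\ge0$ produces an independent copy of $X(0)$. Since $X$ has median zero, the two copies differ by more than $s$ with probability at least $P(s)/2$. Each of the two changes has the symmetric law of $e(0)$, so $\Pr(e(0)>s/2)\ge P(s)/8$.

Now fix $k\ge1$, and group the columns into $\omega_-$ for $x\le0$, $\omega_0$ for $0<x<k$, and $\omega_+$ for $x\ge k$. Primes and stars denote independent copies. Let $f=u(0)$, and let $g$ be an average of $u$ over some sites $x\ge0$. An index $0$ refers to zero load. An index $1$ refers to a point load at the origin that displaces $f$ by $s/N$ on average, where $N\ge16$. Let $4h$ be the corresponding mean displacement of $g$. The events

$$E_1=\{f_0(\omega_-,\omega_0,\omega_+^*)-f_1(\omega_-',\omega_0,\omega_+^*)>s/4\},$$

$$E_2=\{g_1(\omega_-^*,\omega_0^*,\omega_+)-g_0(\omega_-^*,\omega_0^*,\omega_+)>2h\}$$

are independent. The second bound in (8) gives

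$$\Pr(E_1)\ge Q(s):=\frac18P(s)-\frac{32}NP(s/17).$$

The first bound in (8) gives $\mathbb E(g_1-g_0)^2\le16h^2+32h\sigma$. By the Paley–Zygmund inequality, $\Pr(E_2)\ge h/(4h+8\sigma)$.

Property (B) forbids the two inequalities

$$f_0(\omega_-,\omega_0,\omega_+)>f_1(\omega_-',\omega_0,\omega_+),\qquad g_0(\omega_-,\omega_0,\omega_+)<g_1(\omega_-',\omega_0,\omega_+)$$

to hold together. So on $E_1\cap E_2$, one of these two values of $f$ differs from its starred version by more than $s/8$, or one of the two values of $g$ differs from its starred version by more than $h$. If $e_g$ is the change of $g$ upon redrawing the columns $x<k$, we obtain from (C)

$$\frac{h}{4h+8\sigma}\,Q(s)\le2\Pr(|e(k)|>s/8)+2\Pr(|e_g|>h). \tag{13}$$

We deduce (11) by four successive choices, each leaving a remainder of norm at most $\varepsilon\Psi/4$.

First, $P(s)=8Q(s)+(256/N)P(s/17)$. By (6) the last term is small enough for large $N$, which we fix.

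Second, take $k=n\ell$, and let $g$ be the average over $k-1\le x<k-1+\ell$. Then $\Pr(|e_g|>h)=T(h)$, and $h\ge s/\Lambda$ with $\Lambda=4Ne^{2(n+1)}$. For $s\ge\Lambda\sigma$, Eq. (13) gives

$$Q(s)\le24\,T(s/\Lambda)+24\Pr(|e(n\ell)|>s/8).$$

By (12) the last term is small enough for large $n$, which we fix.

Third, consider $s<\Lambda\sigma$. The values with $s<\delta\sigma$ or $Q(s)<\delta$ contribute at most $H(\delta\sigma)+\delta H(\Lambda\sigma)\le\delta(1+\Lambda^2)\Psi$ to $\|Q_+\|$. Fix $\delta$ small enough. For the other values, use (13) with $1\le k<\ell$ and $g=u(2k-1)$. Then $e_g$ has the law of $e(k)$, and $s/(30N)\le h\le s/8$. Therefore

$$\Pr\big(|e(k)|>s/(30N)\big)\ge\gamma$$

for some $\gamma=\gamma(\delta,N)>0$. The same bound holds for $k=0$, since $P(s)\ge8\delta$. With probability at least $\gamma/2$, a fraction at least $\gamma/2$ of the block thus moves by more than $s/(30N)$, and all its sites move in the same direction. Hence $T(\gamma s/(60N))\ge\gamma/2\ge\gamma Q(s)/2$.

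This proves (11) with $T$ in place of $T_y$. Fourth, $T(s)\le T_y(s/2)+\Pr(|e'|>s/2)$, where $e'$ is the change of $U$ upon redrawing the columns $x<y$. By (12) and convexity, $\mathbb EH(e')\le56\lambda^{|y|/2}\Psi$. This is small enough when $|y|/\ell$ is large, and enlarging $K$ completes the proof of (11).

From now on the disorder consists of point defects. We use a renewal property whose idea comes from stochastic sandpiles, where activity at every site erases the initial state [13].

Let $I=[y,0]$. Altering defects strictly ahead of $u_0$ does not alter $u_0$. Indeed, $u_0$ remains a barrier, and any lower barrier would have been one before. Let $\mathcal G$ record $u_0$ and all defects at or behind it, and let $\mathcal H$ record in addition all columns outside $I$. Given $\mathcal H$, the defects of $I$ strictly ahead of $u_0$ are Poissonian with their original intensity. This is the Markov property of Poisson processes at stopping sets. To verify it, round $u_0$ upwards to a grid on $I$. The event that the rounded profile equals a given $v$ does not involve the defects of $I$ ahead of $v$, and one lets the mesh tend to zero. Since any finite interval may be used, given $\mathcal G$ the defects ahead of $u_0$ are Poissonian on the whole line.

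Construct a second medium, marked by a hat, by redrawing the defects of $I$ at or behind $u_0$. Given $\mathcal H$, its columns in $I$ are fresh samples. If $b\ge0$ and $u^b>u_0$ throughout $I$, then $u^b$ is also a barrier of the second medium. Therefore

$$u^b>u_0\ \text{ on }I\quad\Longrightarrow\quad u^b\ge\hat u^b\ge\hat u_0\ \text{ everywhere}. \tag{14}$$

We apply (14) twice, first to fluctuations smaller than $w$. Let $\Phi(w)=\int_0^wsP(s)\,\mathrm ds$. We claim that for each $\varepsilon>0$,

$$\Phi(w)\le3\varepsilon\,\Psi(w)+C_\varepsilon V(w). \tag{15}$$

Take $K$ from (11), $y=-K\ell$, and a spring position $W=nw$ with integer $n$. The Harris inequality states that two bounded decreasing functions of a Poisson process have nonnegative covariance [14]. Condition on $\mathcal G$ in (5), divide the line into blocks of length $\ell$, and use this inequality to drop the covariances between blocks. This gives

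$$V(W)\ge\tfrac12\,\mathbb E\,\mathrm{Var}(Z_W|\mathcal G). \tag{16}$$

Let $\phi$ truncate to $[-Mw,Mw]$, with $M\ge1$. Since $w^2\Pr(|Z|>Mw)\le2\Psi/M$,

$$\int_0^wsT_y(s)\,\mathrm ds\le\mathbb E\,\mathrm{Var}\big(\phi(\hat Z_W)\big|\mathcal H\big)+\frac{2\Psi}M. \tag{17}$$

Let $q$ be the probability that some site of $I$ has not moved when the spring reaches $W$. Outside this event, $\phi(\hat Z_W)\le\phi(Z_W)$ by (14). The two variables have the same mean, so their mean square difference is at most $8M^2w^2q$. Since $\phi$ is 1-Lipschitz and $\mathcal G\subset\mathcal H$, Eq. (16) bounds the variance term in (17) by $4V(W)+16M^2w^2q$.

To estimate $q$, apply the load $m^2W$ only at $x\le y$. On the event in question, site $0$ then stays put, by (A) and (B). Its mean displacement is $W\lambda^{|y|}/(1+\lambda)\ge We^{-2K}/2$. For $n\ge4e^{2K}$ it follows that

$$q\le2\Pr\big(|X|\ge We^{-2K}/4\big)\le\frac{16\,e^{2K}\,\Psi}{n\,w^2}.$$

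Integrating (11) over $[0,w]$ with weight $s$, we find

$$\Phi(w)\le\varepsilon\Psi+K^3\Big[\frac{2\Psi}M+\frac{256M^2e^{2K}\Psi}n+4n^2V(w)\Big].$$

Choosing first $M$ and then $n$ large proves (15).

Fluctuations larger than $w$ are controlled by avalanches. Take $K$ from (11) with $\varepsilon=1/4$. Integrating (11) over $s>2Kw$ gives, for $y\le-K\ell$,

$$K^2w\int_{2w}^\infty T_y(s)\,\mathrm ds\ge\tfrac34\Psi-\Phi(2Kw). \tag{18}$$

Now load only the site $y$, and measure time $t$ by the mean displacement of $U$. By (B), $U$ cannot move until every site of $I$ has moved. By (14), its first motion is therefore a jump of size at least $\hat U_0-U_0$. This difference exceeds $s$ with probability $T_y(s)/2$. If $U$ has not moved by time $2Ms$, then $Z$ has dropped by $2Ms$, which has probability at most $2\Pr(|Z|\ge Ms)$. The mean number $\nu_y(s)$ of jumps larger than $s$ per unit time thus obeys

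$$2Ms\,\nu_y(s)\ge\tfrac12T_y(s)-2\Pr(|Z|\ge Ms).$$

With $M=16K^2$, Eqs. (6) and (18) yield

$$w\int_{2w}^\infty2s\,\nu_y(s)\,\mathrm ds\ge c\Psi-C\Phi(2Kw). \tag{19}$$

The uniform load $m^2w$ dominates the sum of the $\ell$ point loads $m^2w$ at $-(K+1)\ell<y\le-K\ell$. Together these displace $U$ by at least $cw$ on average. Apply them one after another. By (C), each produces an increment with the same law as if it acted alone. The function $\chi(a)=(a^2-4w^2)_+$ is nondecreasing and superadditive on $a\ge0$, and the integral in (19) is the rate at which the jumps accumulate $\chi$. Hence, under the uniform load,

$$\mathbb E\chi(U_w-U_0)\ge c\Psi-C\Phi(2Kw).$$

Since $\chi(a)\le4(a-w)_+^2$, and $(U_w-U_0-w)_+$ is at most the block average of $\alpha_+$, this implies

$$\sum_{|x|<\ell}\mathbb E[\alpha_+(0)\alpha_+(x)]\ge\ell\,[c\Psi-C\Phi(2Kw)]. \tag{20}$$

It remains to bound the negative contributions to (5). Write $\alpha=\alpha^<+\alpha^>$, where $\alpha^<$ is the increment of $X$ truncated to $[-w,w]$. Then $\mathbb E(\alpha^<)^2\le8\Phi(w)$, and (7) gives $w\,\mathbb E|\alpha^>|\le4\Phi(w)$. Because $\alpha_-\le w$, we obtain first $\mathbb E\alpha_-^2\le16\Phi(w)$ and then $\mathbb E[|\alpha(0)|\,\alpha_-(x)]\le16\Phi(w)$. Thus

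$$\mathbb E[\alpha(0)\alpha(x)]\ge\mathbb E[\alpha_+(0)\alpha_+(x)]-32\,\Phi(w).$$

Use this and (20) for $|x|\le n\ell$, and use (10) for $|x|>n\ell$. The result is

$$V(w)\ge(c-Ce^{-cn})\Psi-Cn\,\Phi(2Kw).$$

For a fixed large $n$ it reads $\Psi(w)\le C_0[V(w)+\Phi(2Kw)]$. Finally, apply (15) at $2Kw$ with $\varepsilon=1/(12KC_0)$. Since $\Psi(2Kw)\le2K\Psi(w)$ and $V(2Kw)\le4K^2V(w)$, we get $\Psi(w)\le\Psi(w)/2+CV(w)$. This completes the proof of (4).

We can now read off the consequences for the fixed-point function. Note first that $\sigma>0$. A deterministic flat profile almost surely meets no defect, so at $w=0$ it is a barrier only if it is nonnegative. But a defect at a small enough $p<0$ in column $0$ makes $p\lambda^{|x|}$ a lower barrier.

For $w\le\sigma$ we have $\sigma w/2\le H(\sigma)\le\Psi(w)\le\sigma w$. The rescaled correlator $\tilde\Delta_m(z)=\Delta(\sigma z)/(m^3\sigma^2)$ therefore obeys

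$$c\,|z|\le\tilde\Delta_m(0)-\tilde\Delta_m(z)\le C\,|z|\qquad\text{for }|z|\le1\text{ and all }m\le1. \tag{21}$$

If $\sigma\propto m^{-\zeta}$, with $\zeta$ the roughness exponent, this is the usual FRG rescaling. Subadditivity of $\sqrt V$ makes the functions $\tilde\Delta_m(0)-\tilde\Delta_m(z)$ locally equicontinuous. They thus converge along subsequences as $m\to0$, and *every limit has a linear cusp*.

Ref. [7] uses instead the shape function $Y(z)=\Delta(zu_\xi)/\Delta(0)$, with $u_\xi$ fixed by $\int_0^\infty Y=1$. Here $u_w$ involves only the defects in $[w-\Theta/m^2,w]$, so $\Delta$ has compact support, and (4) gives $\Delta(0)\asymp m^3\,\mathbb EX^2$. By the Harris inequality $Y\ge0$, so $Y\le1/2$ somewhere in $[0,2]$. Since $\Psi$ is nondecreasing and concave, (4) implies

$$1-Y(z)\ge c\,\min(|z|,1)\qquad\text{for all }z\text{ and all }m\le1. \tag{22}$$

No limit of $Y$ can therefore be smooth at the origin.

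The third cumulant inherits the singularity. Let $D_L$ be the advance of the center of mass of $L\ge\ell$ consecutive sites when the spring moves by $w\le\sigma$. By (4) and (10), for a fixed large $n$, the covariances with $|x|\le n\ell$ sum to at least $c\ell\sigma w$. All sites advance by nonnegative amounts, so $\mathbb ED_\ell^2\ge\mathbb ED_{2n\ell}^2\ge c\sigma w$. As $\mathbb ED_\ell=w$, Cauchy–Schwarz gives $\mathbb ED_\ell^3\ge c\sigma^2w$. Dividing the $L$ sites into blocks gives $\mathbb ED_L^3\ge c\sigma^2w/(mL)^2$, while (10) gives $\mathrm{Var}\,D_L\le C\sigma w/(mL)$. Inserting these into $\mathbb E(D_L-w)^3=\mathbb ED_L^3-3w\,\mathrm{Var}\,D_L-w^3$, we obtain

$$m^6L^2\,\mathbb E(D_L-w)^3\ge c\,m^4\sigma^2\,w\qquad\text{for }0\le w\le\frac{c\,\sigma}{mL}. \tag{23}$$

Up to a sign, the left side is the third cumulant of Ref. [7], evaluated on a window of the infinite line. Smooth motion would make it cubic in $w$. By (23) it stays at least linear when $m\to0$ at fixed $mL$.

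The theorem also fixes the size of the avalanches. Let $j_w(x)$ be the jump of $u_w(x)$ at $w$, and $S_w=\sum_xj_w(x)$. Define the avalanche scale by

$$S_m=\tfrac12\,\mathbb E\sum_{0\le w<1}j_w(0)S_w.$$

This is $\langle S^2\rangle/2\langle S\rangle$, with any smooth sliding included in the denominator. Summing products of increments over finer and finer partitions of $[0,1]$ shows that $\mathbb E[\alpha(0)\alpha(x)]/w$ tends to $\mathbb E\sum_{0\le w'<1}j_{w'}(0)j_{w'}(x)$ as $w\to0$. Eq. (10) allows us to sum this limit over $x$, which gives the known identity $-\Delta'(0^+)=m^4S_m$ [5,9]. By (21),

$$c\,\frac\sigma m\le S_m\le C\,\frac\sigma m. \tag{24}$$

This establishes the scaling $S_m\sim m^{-1-\zeta}$ observed in Ref. [9], in a form that does not presuppose the existence of $\zeta$.

In summary, for a line pinned by point defects, the entire function $\Delta(0)-\Delta(w)$ is fixed up to absolute constants by the distribution of a single displacement. The cusp, the singular third cumulant and the avalanche scaling follow, uniformly as the transition is approached. Several questions remain open. We have not determined $\zeta$, nor shown that the scaling limit is unique or universal. Eq. (21) is two-sided, but we obtain an upper bound matching (22) only if $u_\xi/\sigma$ stays bounded, which we have not proved. The lower bound uses the zero width of the defects through the renewal step. For RB and RF disorder of finite range, only the upper bound is established.

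---

[1] K. J. Wiese, Rep. Prog. Phys. **85**, 086502 (2022), arXiv:2102.01215.

[2] T. Nattermann, S. Stepanow, L.-H. Tang and H. Leschhorn, J. Phys. II (France) **2**, 1483 (1992); O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

[3] P. Le Doussal, K. J. Wiese and P. Chauve, Phys. Rev. B **66**, 174201 (2002).

[4] M. N. Semeikin and K. J. Wiese, arXiv:2310.12801.

[5] P. Le Doussal and K. J. Wiese, Phys. Rev. E **79**, 051105 (2009), arXiv:0808.3217.

[6] P. Le Doussal and K. J. Wiese, Europhys. Lett. **77**, 66001 (2007).

[7] A. Rosso, P. Le Doussal and K. J. Wiese, Phys. Rev. B **75**, 220201 (2007), cond-mat/0610821.

[8] P. Le Doussal, K. J. Wiese, S. Moulinet and E. Rolley, arXiv:0904.4156; C. ter Burg, F. Bohn, G. Durin, R. L. Sommer and K. J. Wiese, Phys. Rev. Lett. **129**, 107205 (2022).

[9] P. Le Doussal and K. J. Wiese, arXiv:0812.1893; A. Rosso, P. Le Doussal and K. J. Wiese, arXiv:0904.1123.

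[10] C. Hoffman, T. Johnson, M. Junge and J. Meisel, arXiv:2605.00207; T. Johnson, M. Junge and J. Meisel, arXiv:2609.31843.

[11] E. A. Jagla, arXiv:1408.6773; L. E. Aragón *et al.*, arXiv:1510.06795, which also studies driving at a single point.

[12] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[13] D. Dhar, Physica A **340**, 535 (2004); L. Levine and F. Liang, *Exact sampling and fast mixing of activated random walk*, Electron. J. Probab. **29** (2024); C. Hoffman, T. Johnson, M. Junge and J. Meisel, arXiv:2501.17938.

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 20.4.
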